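\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{{\restriction}}
\newcommand{\ind}{\downarrow}
\newcommand{\mind}{\downarrow^{m}}
\newcommand{\bA}{\mathbb A}
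\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gC}{\mathfrak C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Superlimit models below the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is consistent with an arbitrarily large continuum that a countable complete theory has a superlimit model in an uncountable $\lambda<2^{\aleph_0}$ if and only if it is m-stable in the sense of Newelski. In the same universe, m-stability decides which stable theories have universal models in the cardinals $\aleph_2\le\lambda<2^{\aleph_0}$. In ZFC, some small superstable theory has no universal model in any regular cardinal strictly between $\aleph_1$ and the continuum. This answers two questions of Shelah.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent\S0\quad Introduction
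\begin{quote}[The results, their history, and the facts we quote.]\end{quote}
\noindent\S1\quad On m-independence
\begin{quote}[We collect the model theory and define the intended superlimit model.]\end{quote}
\noindent\S2\quad A preparatory forcing
\begin{quote}[We add a sparse hypergraph, which tells each stage of the main iteration which Cohen reals it may use.]\end{quote}
\noindent\S3\quad On m-stable $T$
\begin{quote}[A c.c.c.\ iteration gives every m-stable theory a superlimit model in every uncountable cardinal below the continuum.]\end{quote}
\noindent\S4\quad On non-existence
\begin{quote}[In that universe no other theory has one. We end with the Cohen model and with an example in ZFC.]\end{quote}

\section{Introduction}

\subsection*{\S(0A) Background and Content}

A model $M$ of cardinality $\lambda$ is \emph{superlimit} if it is universal in $\lambda$ and its isomorphic copies are closed under unions of elementary chains of length $<\lambda^+$. The notion comes from abstract elementary classes. Shelah \cite{Sh868} asked which first order theories have such models. For countable $T$ he settled the cases $\lambda\ge\beth_\omega$ and $\lambda=\lambda^{\aleph_0}$: a superlimit model exists exactly when $T$ is superstable, and it is the saturated model.

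In uncountable cardinals below the continuum, only $\aleph_0$-stable theories have saturated models. Shelah found one further case there. Let $T_0$ be the theory of ${}^\omega2$ with the relations ``$\eta\rest n=\nu\rest n$''. Using \cite{Sh100}, he showed that consistently $T_0$ has a superlimit model in $\aleph_1<2^{\aleph_0}$. He asked what happens to $T_0$ when $\aleph_1<\lambda<2^{\aleph_0}$ \cite[1.5]{Sh868}. He also asked what happens to an arbitrary small superstable theory in $\aleph_1$ and in $\aleph_2$ \cite[1.7]{Sh868}.

It turns out that the small superstable theories do not all behave alike. They are divided by a notion from the work on Vaught's conjecture. Following Newelski \cite{Ne95,Ne98}, call $T$ \emph{m-stable} if it is small and superstable and every type has ordinal $\mathcal M$-rank (see \ref{mdef}). The $\aleph_0$-stable theories and $T_0$ are m-stable. So is every superstable theory with fewer than $2^{\aleph_0}$ countable models \cite{Ne96}.

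\begin{theorem}\label{main}
Assume GCH. Let $\kappa\ge\aleph_2$ be regular and not the successor of a singular cardinal. There is a cofinality preserving extension in which $2^{\aleph_0}=\kappa$ and the following hold for every countable complete $T$ and every uncountable $\lambda$.
\begin{enumerate}
\item If $\lambda<\kappa$, then $T$ has a superlimit model in $\lambda$ iff $T$ is m-stable.
\item If $\lambda\ge\kappa$, then $T$ has a superlimit model in $\lambda$ iff $T$ is superstable.
\item If $\aleph_2\le\lambda<\kappa$ and $T$ is stable, then $T$ has a universal model in $\lambda$ iff $T$ is m-stable.
\end{enumerate}
\end{theorem}

Part (2) follows from \cite{Sh868}; it is included so as to give the whole spectrum. In the Cohen model, the m-stable theories which are not $\aleph_0$-stable have no universal models in these $\lambda<\kappa$ (see \ref{cohen}). So for each of them the existence of a superlimit model below the continuum is independent of ZFC. For some other small superstable theories it is refutable.

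\begin{theorem}[ZFC]\label{zfc}
Some countable small superstable theory has no universal model, hence no superlimit model, in any regular $\lambda$ with $\aleph_1<\lambda<2^{\aleph_0}$.
\end{theorem}

Kojman and Shelah \cite{KjSh} proved the conclusion of \ref{zfc} for all stable unsuperstable theories. Theorems \ref{main}(3) and \ref{zfc} show that the relevant line lies strictly inside superstability.

The main work is the existence half of \ref{main}(1). We must make models of size $\lambda$ isomorphic while keeping $\lambda<2^{\aleph_0}$. For $T_0$ and $\lambda=\aleph_1$ this was done in \cite{Sh100}. Above $\aleph_1$ the problem is related to Baumgartner's problem on $\aleph_2$-dense sets of reals (see \cite{MT}), but we need to treat only models realizing many Cohen generic types.

Universal graphs and some other universal structures above $\aleph_1$ were forced by Shelah \cite{Sh175a} and Mekler \cite{Me}, using the almost disjoint families of Baumgartner \cite{Ba}. Those constructions give embeddings and rely on strong amalgamation properties. We replace the almost disjoint family by a hypergraph, which also records on what each generic choice depends. It is added by an adaptation of Baumgartner's forcing, with one approximation in each regular cardinal. The c.c.c.\ is then proved by finding many countable complete subforcings, as for the semi-Cohen algebras of \cite{BJZ}. In \S4 we adapt the club guessing method of \cite{KjSh} and the remark on meagre sets in \cite[2.6]{Sh868}.

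For a general theory which is not m-stable, we prove non-existence in the universe of \ref{main}, not in ZFC; see \ref{q}. We do not treat uncountable languages, or the question on linear orders \cite[1.6]{Sh868}.

\subsection*{\S(0B) Basic Definitions}

Theories are countable and complete, with infinite models. We work in a monster model $\gC=\gC^{\rm eq}$, so finite tuples count as elements. $\mathbf S(B)$ is the set of complete types over $B$ in one variable, of any sort. $T$ is \emph{small} if $\mathbf S(\emptyset)$ is countable; otherwise this set has size $2^{\aleph_0}$. We write $a\ind_BA$ for non-forking, and use the basic stability theory of \cite{Shc} freely. In forcing, $q\le p$ means that $q$ is stronger.

\begin{fact}[{\cite[1.1, 3.1]{Sh868}}]\label{f1}
A superstable theory has a superlimit model in every $\lambda\ge2^{\aleph_0}$. An unstable theory has none in any uncountable $\lambda$. A stable unsuperstable theory has none if $\lambda=\lambda^{\aleph_0}$ or $\lambda\ge\beth_\omega$.
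\end{fact}

\begin{fact}[{\cite[2.6, 4.1]{KjSh}}]\label{f2}
1) There are a stationary $S\subseteq\omega_2$ and cofinal sets $C_\delta\subseteq\delta$ of order type $\omega$, for $\delta\in S$, such that every club of $\omega_2$ includes some $C_\delta$.

2) A stable unsuperstable theory has no universal model in a regular $\lambda$ with $\aleph_1<\lambda<2^{\aleph_0}$.
\end{fact}

\section{On m-independence}

In this section $T$ is small and stable.

\begin{definition}\label{mdef}
Let $B$ be finite.

1) For $q\in\mathbf S(B)$, let $\Sigma(q)$ be the compact metrizable space of extensions of $q$ to $\acl(B)$. The profinite group $\Gal(B)$ of elementary permutations of $\acl(B)$ over $B$ acts transitively on it. Let $\Sigma(B)$ be the topological sum of the countably many spaces $\Sigma(q)$.

2) For finite $A$ let $\Tr_B(a/A)=\{\stp(a'/B):a'\equiv_{AB}a\}$. We call it the \emph{trace} of $\tp(a/AB)$. We write $a\mind_BA$ if $a\ind_BA$ and the trace is open in $\Sigma(B)$. For infinite $A$, we write $a\mind_BA$ if this holds for all finite subsets of $A$.

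3) $T$ is \emph{m-stable} if there are no $a$ and finite $B_0\subseteq B_1\subseteq\cdots$ such that $a\mind_{B_k}B_{k+1}$ fails for every $k$.
\end{definition}

Clause (3) restates ``superstable with ordinal $\mathcal M$-ranks''. Forcing adds no types over finite sets to a small theory, and all these notions are absolute. In particular, m-stability says that a certain countable tree of types is well founded.

To check that $T_0$ is m-stable, it suffices to consider real tuples. Count the entries of $a$ outside $B_k$, and the entries whose strong type over $\emptyset$ is not realized in $B_k$. Once both numbers stop decreasing, we have $a\mind_{B_k}B_{k+1}$.

Parts (1)--(6) below are Newelski's basic calculus.

\begin{claim}\label{calc}
Let $A,A',B$ be finite.
\begin{enumerate}
\item $\Tr_B(a/A)$ is closed, and is either open or nowhere dense.
\item $a\mind_BA$ iff $A\mind_Ba$.
\item $a\mind_BAA'$ iff $a\mind_BA$ and $a\mind_{BA}A'$.
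\item If $a\mind_BA$ and $e\in\acl(AB)$, then $a\mind_BAe$.
\item The set $O_B(A)=\{\stp(a/B):a\mind_BA\}$ is open and dense in $\Sigma(B)$. If $\stp(a/B)\in O_B(A)$ and $a\ind_BA$, then $a\mind_BA$.
\item If $T$ is m-stable, then for every $a$ and every set $Z$ there is a finite $B\subseteq Z$ with $a\mind_BZ$.
\item Suppose $B\subseteq B'$ are finite tuples and $a\mind_BB'$ fails. If $a'b\equiv aB$ and $a'd\equiv aB'$, then $a'\mind_bd$ fails.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The trace is an orbit of a closed subgroup of $\Gal(B)$.

(2)--(5) Send $r\in\Sigma(q)$ to the restriction to $AB$ of its non-forking extension. This map is continuous, and its fibres are the traces of the non-forking extensions of $q$ to $AB$. There are countably many fibres, so (5) follows from (1) and the Baire category theorem.

By compactness, a fibre is open iff the corresponding type is isolated among the non-forking extensions of $q$. Thus $a\mind_BA$ says that $a\ind_BA$, and that some formula over $B$ isolates $\tp(aA/B)$ among the types of independent pairs of realizations of $\tp(a/B)$ and $\tp(A/B)$. This is symmetric, giving (2).

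The same description gives (3), apart from the implication from $a\mind_BAA'$ to $a\mind_BA$. That follows from (1), since $\Tr_B(a/AA')\subseteq\Tr_B(a/A)$. Algebraic types are isolated, so $e\mind_{AB}a$, and (4) follows from (2) and (3).

(6) Otherwise we could choose a chain as in \ref{mdef}(3) inside $Z$.

(7) Suppose $a'\mind_bd$. For each local rank $R=R(-,\Delta,\aleph_0)$ with $\Delta$ finite,
\[R(a/B)=R(a'/b)=R(a'/bd)\le R(a'/d)=R(a/B')\le R(a/B).\]
Hence $a\ind_BB'$ and $a'\ind_db$.

Let $\NF(x/X)$ be the space of global non-forking extensions of $\tp(x/X)$. Fix increasing finite sets $\Delta_n$ exhausting the formulas. The restrictions of the members of $\NF(x/X)$ to the $\Delta_n$ form a finitely branching tree, on each level of which $\operatorname{Aut}(\gC/X)$ is transitive. Let $k_n(x/X)$ be the number of successors of a node of level $n$. An inclusion between two such spaces gives an inequality between these numbers. The smaller space is open in the larger iff equality holds for all large $n$. So for large $n$,
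\[k_n(a/B)=k_n(a'/b)=k_n(a'/bd)\le k_n(a'/d)=k_n(a/B')\le k_n(a/B).\]
Therefore $a\mind_BB'$, a contradiction.
\end{proof}

\begin{claim}\label{unique}
For every countable tuple $z$ and every set $Z$ there is a countable $Z_0\subseteq Z$ such that $\tp(z/Z)$ is the only non-forking extension of $\tp(z/Z_0)$ to $Z$.
\end{claim}

\begin{proof}
Choose a countable $Z_1\subseteq Z$ with $z\ind_{Z_1}Z$. For finite $F\subseteq Z$, the sets $\{\stp(z'/Z_1):z'\equiv_{Z_1F}z\}$ are closed in a compact metrizable space. Countably many of them have the same intersection as all of them. Add the corresponding sets $F$ to $Z_1$.
\end{proof}

This property persists if $Z_0$ is enlarged within $Z$, or if $Z$ is shrunk to a set including $Z_0$.

\begin{definition}\label{K}
1) A \emph{chart} at a finite tuple $b$ consists of an enumeration $\langle q_n:n<\omega\rangle$ of $\mathbf S(b)$ and an enumeration of $\acl(b)$. The latter gives a list $\langle\psi_n:n<\omega\rangle$ of the formulas over $\acl(b)$.

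The chart defines a map $\chi_b:{}^\omega\omega\to\Sigma(b)$ as follows. Given $c$, start with $q_{c(0)}$ and decide in turn those $\psi_n$ which are in its variable. When both decisions are consistent with the earlier ones, use the parity of $c(n+1)$. The map $\chi_b$ is continuous, open and onto.

2) Let $X\subseteq{}^\omega\omega$ have uncountable cardinality $\lambda$. Then $K(T,X)$ is the class of models $M$ of $T$ of cardinality $\lambda$ with the following property. Every finite $b\subseteq M$ has a chart such that, for each $c\in X$, the model $M$ contains a sequence of $\lambda$ realizations of $\chi_b(c)$ which is independent over $b$. (For an algebraic type the sequence is constant.)
\end{definition}

\begin{observation}\label{sl}
If all members of $K(T,X)$ are isomorphic, then $T$ has a superlimit model in $|X|$.
\end{observation}

\begin{proof}
Every model of size $|X|$ has an elementary extension in $K(T,X)$: choose charts, add the required sequences, and repeat $\omega$ times. The definition concerns one finite tuple at a time, so the class is closed under unions of elementary chains of length $<|X|^+$.
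\end{proof}

\section{A preparatory forcing}

Let $V$ satisfy GCH and let $\kappa\ge\aleph_2$ be regular. A \emph{level} is a regular cardinal in $[\aleph_1,\kappa]$.

For regular uncountable $\lambda<\kappa$ put $\Lambda(\lambda)=\{\lambda\}$. For singular $\lambda<\kappa$ let $\Lambda(\lambda)$ be a cofinal subset of $\lambda$, of order type $\cf\lambda$, consisting of regular cardinals above $\cf\lambda$.

\begin{definition}
1) Fix disjoint sets $I_\nu$ with $|I_\nu|=\nu$, one for each level $\nu$, containing no ordinals. Let $I$ be their union, $\Omega_\alpha=I\cup\alpha$ and $\Omega=\Omega_\kappa$. Members of $\Omega$ are \emph{vertices}, and ordinals $\alpha<\kappa$ are \emph{stages}.

2) Give each stage $\alpha$ an uncountable $\lambda_\alpha<\kappa$ and an increasing sequence $\langle W^\alpha_\nu:\nu\in\Lambda(\lambda_\alpha)\rangle$ with $W^\alpha_\nu\subseteq\Omega_\alpha$ and $|W^\alpha_\nu|\le\nu$. Arrange that every such pair (a cardinal and a sequence of subsets of $\Omega$) is given to $\kappa$ stages.

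3) An \emph{edge of type $\nu$} is a triple $(\alpha,i,S)$ where $\nu\in\Lambda(\lambda_\alpha)$, $i\in I_\nu$, and $S\subseteq W^\alpha_\nu\setminus\{i\}$ is countable. Its stage is $\alpha$, and its vertices are the members of $\{\alpha,i\}\cup S$.

4) A \emph{system} is a pair $(u,E)$, where $u\subseteq\Omega$ and $E$ is a set of edges whose vertices lie in $u$. Its restriction to $v$ has the vertices $u\cap v$ and those edges of $E$ which lie in $v$.

5) We write $(u,E)\sqsubseteq(u',E')$ if $(u,E)=(u',E')\rest u$ and $u'\setminus u$ has a well ordering such that:
\begin{enumerate}
\item[(a)] every $(\alpha,i,S)\in E'\setminus E$ has a last vertex in this ordering, and that vertex is $\alpha$ or $i$;
\item[(b)] no $i\in I$ is the last vertex of two edges.
\end{enumerate}
\end{definition}

An edge will allow the isomorphism added at stage $\alpha$ to use the Cohen real indexed by $i$, in a step which depends on the coordinates in $S$. Clauses (a) and (b) will let us add the coordinates in an order different from that of the iteration.

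\begin{observation}\label{sys}
Let $x,y,z$ be systems.
\begin{enumerate}
\item The relation $\sqsubseteq$ is transitive, and the union of a continuous $\sqsubseteq$-chain extends each of its members.
\item If $(u,E)\sqsubseteq y$ and $z\subseteq y$, then $z\rest u\sqsubseteq z$.
\item If $x\sqsubseteq y$, and $v$ consists of the vertices of $x$ and an initial segment of a witnessing order, then $x\sqsubseteq y\rest v\sqsubseteq y$.
\item If $x\sqsubseteq y$, $x\sqsubseteq z$, and the common vertices of $y$ and $z$ are those of $x$, then $y\sqsubseteq y\cup z$.
\end{enumerate}
\end{observation}

\begin{proof}
Concatenate or restrict the witnessing orders. In (4) use the order witnessing $x\sqsubseteq z$.
\end{proof}

\begin{definition}
A \emph{$\mu$-frame} is a system with fewer than $\mu$ vertices and edges which contains, with each of its stages $\alpha$, all edges of stage $\alpha$ and type $<\mu$.

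A condition of $\bA$ is a $\subseteq$-increasing sequence $p=\langle p_\mu:\mu\text{ a level}\rangle$, where $p_\mu=(u_\mu(p),E_\mu(p))$ is a $\mu$-frame. We put $q\le p$ if $p_\mu\sqsubseteq q_\mu$ for all $\mu$.
\end{definition}

A given stage has fewer than $\mu$ edges of type $<\mu$, by GCH and because $|\Lambda(\lambda)|<\min\Lambda(\lambda)$. Clearly $\bA$ is $\sigma$-closed. A condition is determined by the first level at which each vertex and edge appears, so $|\bA|=\kappa$.

\begin{claim}\label{pres}
1) If $p\in\bA$, $\nu$ is a level and $Y\in[\Omega]^{<\nu}$, then some $q\le p$ has $Y\subseteq u_\nu(q)$ and agrees with $p$ below $\nu$.

2) Let $\mu<\kappa$ be a level and $\theta$ be large. Suppose $\gB\prec H(\theta)$ has size $\mu$, includes $\mu$, is closed under sequences of length $<\mu$, and contains $p$ and the objects defined above. Then some $q^*\le p$ is $(\gB,\bA)$-generic.
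\end{claim}

\begin{proof}
1) For $\mu\ge\nu$, let $q_\mu$ be the least $\mu$-frame including $p_\mu$ and $Y$. Every new edge has a new stage $\beta$, and its other vertices lie in $\Omega_\beta$. So we may list first the new vertices from $I$, and then the new stages in increasing order.

2) Call the levels $\le\mu$ \emph{lower} and the others \emph{upper}. We build a continuous decreasing sequence $\langle p^\xi:\xi\le\mu\rangle$, starting at $p$, whose members all have the lower part of $p$. For $\xi<\mu$ we shall have $p^\xi\in\gB$.

Every pair $(s,D)\in\gB$, where $s$ is a lower part and $D\subseteq\bA$ is dense, is considered at $\mu$ steps. Suppose it is considered at step $\xi$, and $s$ together with the upper part of $p^\xi$ is a condition. Extend that condition to some $r\in D\cap\gB$, and give $p^{\xi+1}$ the upper part of $r$. At other steps use (1) to put the members of $\Omega\cap\gB$ into level $\mu^+$. Let $q^*=p^\mu$. Then $u_{\mu^+}(q^*)=\Omega\cap\gB$.

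Let $q\le q^*$, and let $D\in\gB$ be dense. For $\nu\le\mu$ put $s_\nu=q_\nu\rest\gB$. These are frames. The sequence $s$ is determined by fewer than $\mu$ members of $\gB$, so $s\in\gB$. We have $q^*_{\mu^+}\sqsubseteq q_{\mu^+}$ and $q_\nu\subseteq q_{\mu^+}$, so \ref{sys}(2) gives $s_\nu\sqsubseteq q_\nu$.

Also $s_\mu\subseteq q^*_{\mu^+}$, so $s_\mu\subseteq p^\xi_{\mu^+}$ for all large $\xi<\mu$. Hence at some step we chose $r\in D\cap\gB$ for the pair $(s,D)$. For $\nu\le\mu$ we have $s_\nu\sqsubseteq r_\nu\subseteq q^*_{\mu^+}$. So the common vertices of $q_\nu$ and $r_\nu$ are those of $s_\nu$.

Take $q_\nu\cup r_\nu$ at the lower levels and $q_\nu$ at the upper levels. By \ref{sys}(4) this is a common extension of $q$ and $r$.
\end{proof}

Let $H\subseteq\bA$ be generic, and let $V_1=V[H]$.

\begin{conclusion}\label{cover}
$V_1$ has the same cofinalities as $V$ and no new $\omega$-sequences from $V$. It satisfies $\kappa^{<\kappa}=\kappa$, and $2^\theta=\theta^+$ for $\theta\ge\kappa$. Moreover:
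\begin{enumerate}
\item every subset of $V$ of infinite size $\theta<\kappa$ is included in a set of size $\theta$ from $V$;
\item if $A_\nu\subseteq V$ and $|A_\nu|\le\nu$ for $\nu\in\Lambda(\lambda)$, then there is an increasing sequence $\langle W_\nu:\nu\in\Lambda(\lambda)\rangle\in V$ with $A_\nu\subseteq W_\nu$ and $|W_\nu|\le\nu$.
\end{enumerate}
\end{conclusion}

\begin{proof}
For regular $\theta$, (1) follows from $\sigma$-closure and \ref{pres}(2). Together with $|\bA|=\kappa$, this gives the preservation of cofinalities. By \ref{pres}(2), each function from a level $\mu<\kappa$ to $\kappa$ has a name of size $\mu$. The cardinal arithmetic follows by counting names.

For (2), cover $A_\nu$ by $B_\nu\in V$ of size $\nu$. Cover $\{(\nu,B_\nu):\nu\in\Lambda(\lambda)\}$ by $Z\in V$ of size $\min\Lambda(\lambda)$. Put
\[W_\nu=\bigcup\{B:(\nu',B)\in Z,\ \nu'\le\nu,\ |B|\le\nu\}.\]
The singular case of (1) follows from (2).
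\end{proof}

\begin{definition}
In $V_1$ let $E^*=\bigcup_{p\in H}E_{\aleph_1}(p)$. Regard a countable $u\subseteq\Omega$ as a system, whose edges are all members of $E^*$ lying in $u$. Call a countable $u$ \emph{strong} if $u\sqsubseteq v$ for every countable $v\supseteq u$.
\end{definition}

\begin{claim}\label{strong}
In $V_1$ the following hold.
\begin{enumerate}
\item For every $F:[\Omega]^{\le\aleph_0}\to[\Omega]^{\le\aleph_0}$ there is an increasing sequence $\langle u_n:n<\omega\rangle$ with $F(u_n)\subseteq u_{n+1}$ whose union is strong.
\item If $u\sqsubseteq v$ and $v$ is strong, so is $u$. Any two strong sets $u\subseteq v$ are joined by a continuous chain of strong sets which grows by one vertex at each step.
\item If $u$ is strong, $(\alpha,i,S)\in E^*$ and $\alpha,i\in u$, then $S\subseteq u$.
\item If $u$ is strong and $v\subseteq I_\kappa$ is countable, then $u\cup v$ is strong and has the same edges as $u$.
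\item Let $\nu\in\Lambda(\lambda_\alpha)$, let $S\subseteq W^\alpha_\nu$ be countable, and let $Y\in[\Omega]^{<\nu}$. There is $i\in I_\nu\setminus Y$ with $(\alpha,i,S)\in E^*$ and the following property. Every countable subset of $Y\cup S\cup\{\alpha\}$ is included in a strong $u$ such that $i\notin u$ and $u\cup\{i\}$ is strong.
\end{enumerate}
\end{claim}

\begin{proof}
For $p\in H$, the edges of $E^*$ in $u_{\aleph_1}(p)$ are those of $p_{\aleph_1}$. This set of vertices is strong, by \ref{pres}(1) and \ref{sys}(2).

For (1), below any condition choose a decreasing sequence $\langle p^n:n<\omega\rangle$ such that $p^{n+1}$ decides $F(u_{\aleph_1}(p^n))$ and includes it in level $\aleph_1$. Then take the union.

Part (2) follows from \ref{sys}, and (3) from $u\sqsubseteq u\cup S$. For (4), there are no edges of type $\kappa$. So a vertex from $I_\kappa$ is never the last vertex of an edge, and it can be moved to the front of any witnessing order.

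For (5), we may assume $Y\in V$ by \ref{cover}, and we argue by density. Extend a given condition to $p$ with $S\cup\{\alpha\}\subseteq u_{\aleph_1}(p)$ and $Y\subseteq u_\nu(p)$. Choose $i\in I_\nu\setminus u_\nu(p)$. Add $i$ and $(\alpha,i,S)$ to all levels $\le\nu$. The higher levels already contain them, since they are frames. This gives $p'\le p$.

Suppose $p'\in H$. A given countable subset of $Y\cup S\cup\{\alpha\}$ lies in $v=u_{\aleph_1}(q)$ for some $q\le p'$ from $H$. Put $u=v\cap u_\nu(p)$. Since $p_\nu\sqsubseteq p'_\nu\sqsubseteq q_\nu$ and $q_{\aleph_1}\subseteq q_\nu$, we get $u\sqsubseteq u\cup\{i\}\sqsubseteq v$. Now apply (2).
\end{proof}

\section{On m-stable $T$}

We work in $V_1$ and define a finite support iteration $\langle\bP_\alpha:\alpha\le\kappa\rangle$.

The forcing $\bP_0$ adds, with finite conditions, a Cohen generic $\omega$-sequence $c_i$ of members of ${}^\omega\omega$ for each $i\in I$. For uncountable $\lambda<\kappa$ put
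\[X_\lambda=\{c_i(k):k<\omega,\ i\in I_\nu,\ \nu\in\Lambda(\lambda)\}.\]
This set has size $\lambda$. Our aim is to make any two members of $K(T,X_\lambda)$ isomorphic whenever $T$ is m-stable.

At a stage $\alpha$ we either do nothing, or choose the following objects:
\begin{itemize}
\item disjoint countable sets $J_\eps$, for $\eps<\lambda_\alpha$;
\item edges $(\alpha,i_\eps,S_\eps)\in E^*$, with the $i_\eps$ distinct;
\item a $\bP_\alpha$-name $\bQ_\alpha$ for a family of finite partial injections of $J=\bigcup_\eps J_\eps$ which map each $J_\eps$ into itself.
\end{itemize}
We add a superscript $\alpha$ when needed, and write $J(m)=\bigcup_{\eps\in m}J_\eps$.

A condition $p\in\bP_\alpha$ is a finite function with domain included in $\Omega_\alpha$. Each $p(i)$ is a Cohen condition for $c_i$. Each $p(\beta)$ is an actual finite injection such that $p\rest\Omega_\beta\Vdash p(\beta)\in\bQ_\beta$. The order is coordinatewise extension. Put
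\[\supp(p)=\dom(p)\cup\{i^\beta_\eps:\beta\in\dom(p),\ \dom(p(\beta))\cap J^\beta_\eps\ne\emptyset\}.\]
For strong $u$ let $\bP_{\alpha,u}=\{p\in\bP_\alpha:\supp(p)\subseteq u\}$, which is countable. If $\alpha\in u$, let $\bQ_\alpha(u)$ consist of the members of $\bQ_\alpha$ whose domain is included in $J(\{\eps:i_\eps\in u\})$.

Along with the construction we prove the following by induction on $\alpha$.
\begin{enumerate}
\item[(A)$_\alpha$] $\bP_{\alpha,u}$ is a complete suborder of $\bP_\alpha$ for every strong $u$, and $\bP_\alpha$ is c.c.c.
\item[(B)$_\alpha$] Suppose $u\subseteq u'$ are strong, $u'\setminus u\subseteq I$, and every edge in $u'$ of stage $<\alpha$ lies in $u$. Then $\bP_{\alpha,u'}$ is the product of $\bP_{\alpha,u}$ and the Cohen forcing for $\langle c_i:i\in u'\setminus u\rangle$.
\item[(C)$_\alpha$] If $u$ is strong and $\alpha\in u$, then $\bQ_\alpha(u)$ has a $\bP_{\alpha,u}$-name.
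\end{enumerate}

Until the end of \ref{key}, fix $\alpha$, assume (A)$_\alpha$ and (B)$_\alpha$, and put $\lambda=\lambda_\alpha$.

\begin{definition}\label{task}
A \emph{task for $\alpha$} has two parts. The first consists of $\bP_\alpha$-names for an m-stable $T$ and for $M^1,M^2\in K(T,X_\lambda)$ with universe $\lambda$, together with charts and sequences witnessing this. The second is an increasing sequence $\langle(\bP^\nu,U_\nu):\nu\in\Lambda(\lambda)\rangle$ such that:
\begin{enumerate}
\item[(a)] $\bP^\nu$ is a complete suborder of $\bP_\alpha$ containing the Cohen conditions on $I_\nu$, and its members have support included in $W^\alpha_\nu$;
\item[(b)] $\nu\subseteq U_\nu\subseteq\lambda$, and $U_\nu$ is forced to be the universe of a model $M^\ell_\nu\prec M^\ell$, for $\ell=1,2$;
\item[(c)] for $b\subseteq M^\ell_\nu$, $i\in I_\nu$ and $k<\omega$, the first $\nu$ members of the sequence realizing $\chi_b(c_i(k))$ are forced to lie in $M^\ell_\nu$;
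\item[(d)] $T$ and the $M^\ell_\nu$, with these charts and sequences, have $\bP^\nu$-names.
\end{enumerate}
\end{definition}

We fix in advance objects $\mathbf t_\beta\in H(\kappa)$, for $\beta<\kappa$. We arrange that each member of $H(\kappa)$ occurs $\kappa$ times together with each value of $(\lambda_\beta,\langle W^\beta_\nu\rangle_\nu)$. If $\mathbf t_\alpha$ is not a task for $\alpha$, we do nothing at stage $\alpha$. Otherwise we proceed as follows.

\begin{construction}\label{con}
By recursion on $\eps<\lambda$ we choose a countable \emph{closed} set $m_\eps\subseteq\eps$. Here $m$ is closed if $\zeta\in m$ implies $m_\zeta\subseteq m$. We put
\[J_\eps=\{(\eps,\sigma,n):\sigma\text{ a finite sequence from }J(m_\eps),\ n<\omega\}.\]
The index $s=(\eps,\sigma,n)$ has \emph{height} $\eps$ and \emph{base} $\sigma$.

Let $\nu$ be the least member of $\Lambda(\lambda)$ above $\eps$. For $\ell=1,2$ we also choose $\bP^\nu$-names for a countable tuple $z^\ell_\eps$ and for elements $a^\ell_s$ ($s\in J_\eps$), all in $M^\ell_\nu$. We write $a^\ell_\sigma$ for the tuple indexed by $\sigma$. We write $Z^\ell(m)$ for the indexed list of all $z^\ell_\zeta$ and $a^\ell_s$ with $\zeta\in m$ and $s\in J(m)$.

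\smallskip\noindent\emph{Step 1.} Write $\eps=2\xi+(\ell_\eps-1)$ with $\ell_\eps\in\{1,2\}$, and let $y_\eps$ be the element $\xi$ of $M^{\ell_\eps}$. By \ref{calc}(6), choose a name $\sigma_\eps$ for a finite sequence from $J(\eps)$ such that, in $M^{\ell_\eps}$,
\[y_\eps\mind_{a_{\sigma_\eps}}\{a_s:s\in J(\eps)\}.\]
This is the only use of m-stability.

Given $m_\eps$, let $z^\ell_\eps$ list the sets $\acl(a^\ell_\sigma)$, for all finite sequences $\sigma$ from $J(m_\eps)$, as they are enumerated by the charts. If $\ell=\ell_\eps$, it also lists $y_\eps$. Choose $m_\eps$ so that the following are forced:
\begin{itemize}
\item $\sigma_\eps$ is a sequence from $J(m_\eps)$;
\item $\tp(z^\ell_\eps/Z^\ell(\eps))$ is the only non-forking extension of its restriction to $Z^\ell(m_\eps)$.
\end{itemize}
This is possible by \ref{unique} and the c.c.c., closing off in $\omega$ steps.

\smallskip\noindent\emph{Step 2.} Let $d_\eps$ name a real which codes $T$, $\sigma_\eps$, the types of the lists $z^\ell_\eps Z^\ell(m_\eps)$, and the enumerations of the sets $\mathbf S(a^\ell_\sigma)$ in the charts just used. Choose a countable $S_\eps\subseteq W^\alpha_\nu$ which includes
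\begin{itemize}
\item the supports of the conditions in countable maximal antichains of $\bP^\nu$ deciding the values of $d_\eps$;
\item $S_\zeta\cup\{i_\zeta\}$ for every $\zeta\in m_\eps$.
\end{itemize}
Choose $i_\eps\in I_\nu$ by \ref{strong}(5), applied to $S_\eps$ and $Y=\bigcup_{\zeta<\eps}(S_\zeta\cup\{i_\zeta\})$. Reindex $c_{i_\eps}$, in a way fixed in $V_1$, as $\langle c^\ell_s:\ell=1,2,\ s\in J_\eps\rangle$.

\smallskip\noindent\emph{Step 3.} On side $\ell_\eps$, the index $s=(\eps,\sigma_\eps,0)$ is \emph{exceptional}, and we put $a^{\ell_\eps}_s=y_\eps$. All other indices, on either side, are \emph{generic}. Go through the generic indices in order type $\omega$. If $s$ has base $\sigma$, choose $a^\ell_s$ so that
\begin{itemize}
\item it realizes $\chi_{a^\ell_\sigma}(c^\ell_s)$;
\item it is independent over $a^\ell_\sigma$ from $Z^\ell(\eps)$, $z^\ell_\eps$ and the elements chosen before it.
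\end{itemize}
This is possible, since we have $\nu$ independent realizations and the latter set has size $<\nu$.

\smallskip
Every element of $M^\ell$ is now of the form $a^\ell_s$, possibly for several $s$. Let $\bQ_\alpha$ consist of the finite partial injections $\pi$ of $J$ such that:
\begin{enumerate}
\item[(i)] if $s=(\eps,\sigma,n)\in\dom\pi$, then $\sigma\subseteq\dom\pi$ and $\pi(s)=(\eps,\pi\sigma,n')$ for some $n'$;
\item[(ii)] $a^1_s\mapsto a^2_{\pi(s)}$ is an elementary map.
\end{enumerate}
We use $\pi$ also for this elementary map.
\end{construction}

The next claim shows that the type of the chosen elements does not depend on which realizations were picked in Step 3.

\begin{claim}\label{det}
Let $L$ be a sublist of $Z^\ell(\lambda)$ which, whenever it has an entry from step $\zeta$, includes $z^\ell_\zeta$ and $Z^\ell(m_\zeta)$. Then $\tp(L)$ is determined, in an absolute way, by the reals $d_\zeta$ for these $\zeta$ and the reals $c^\ell_s$ for the generic $a^\ell_s$ in $L$. Consequently {\rm (C)}$_\alpha$ holds.
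\end{claim}

\begin{proof}
Go through $L$ in the order of construction. The type of $z^\ell_\zeta$ over the preceding part of $L$ is the only non-forking extension of a type coded in $d_\zeta$. The type of a generic $a^\ell_s$ is the non-forking extension of a strong type computed from $d_\zeta$ and $c^\ell_s$. An exceptional element is an entry of $z^\ell_\zeta$.

Let $u\ni\alpha$ be strong, and let $m=\{\eps:i_\eps\in u\}$. By \ref{strong}(3), $S_\eps\subseteq u$ for $\eps\in m$. So $m$ is closed, and $\langle d_\eps,c_{i_\eps}:\eps\in m\rangle$ has a $\bP_{\alpha,u}$-name. Apply the first part to $Z^1(m)$ and $Z^2(m)$.
\end{proof}

\begin{claim}\label{free}
The following is forced, on each side. Suppose $D\subseteq J$ is finite and closed under bases, and $s\notin D$ has base $\sigma\subseteq D$. Then $a_s\mind_{a_\sigma}a_D$.
\end{claim}

\begin{proof}
Order $J$ by height. Within each height put the exceptional index first, if there is one, and then follow Step 3. We first show:
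\begin{enumerate}
\item[$(*)$] if $s$ has base $\sigma$ and $F$ is a finite set of predecessors of $s$, then $a_s\mind_{a_\sigma}a_F$.
\end{enumerate}
For exceptional $s$ this is Step 1. Let $s$ be generic, of height $\eps$. Take a countable closed $m\subseteq\eps$ which includes $m_\eps$ and the heights below $\eps$ occurring in $F$. By the choice of $i_\eps$, there is a strong $u$ including $\{\alpha\}$, $S_\eps$, and $S_\zeta\cup\{i_\zeta\}$ for $\zeta\in m$, such that $i_\eps\notin u$ and $u\cup\{i_\eps\}$ is strong.

Since $u\sqsubseteq u\cup\{i_\eps\}$, the only new edge is $(\alpha,i_\eps,S_\eps)$. So by (B)$_\alpha$, $c_{i_\eps}$ is Cohen over the $\bP_{\alpha,u}$-extension. By \ref{det}, $\tp(a_Fz_\eps)$ belongs to the extension of that model by the coordinates of $c_{i_\eps}$ other than $c_s$. Hence $c_s$ lies in the dense open set $\chi_{a_\sigma}^{-1}(O_{a_\sigma}(a_F))$. Now \ref{calc}(5) gives $(*)$.

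To prove the claim, let $t\in D$ come after $s$, and let $D_t$ be the set of predecessors of $t$ in $D$. The base of $t$ lies in $D_t$. So $(*)$ and \ref{calc}(2),(3) give $a_s\mind_{a_{D_t}}a_t$. Start with $(*)$ for the predecessors of $s$ in $D$, and add the remaining $t$ one at a time, using \ref{calc}(3).
\end{proof}

\begin{claim}\label{ext}
The following is forced. Let $m$ be closed, let $\pi\in\bQ_\alpha$ have domain included in $J(m)$, and let $s\in J(m)$. Suppose $e\in\acl(a^1_{\dom\pi})$ and $\pi\cup\{e\mapsto e'\}$ is elementary. Then there is $\pi'\supseteq\pi$ in $\bQ_\alpha$ such that $s\in\dom\pi'\subseteq J(m)$ and $\pi'\cup\{e\mapsto e'\}$ is elementary. The same holds with $s\in\ran\pi'$.

In particular, $\bQ_\alpha$ adds an isomorphism from $M^1$ onto $M^2$.
\end{claim}

\begin{proof}
Let $s=(\eps,\sigma,n)\notin\dom\pi$. By induction on the height we may assume $\sigma\subseteq\dom\pi$. Let $p$ be the image of $\tp(a^1_s/a^1_{\dom\pi}e)$ under $\pi\cup\{e\mapsto e'\}$, and put $b=a^2_{\pi\sigma}$. By \ref{free} and \ref{calc}(4), $p$ does not fork over $b$, and its trace $O\subseteq\Sigma(b)$ is open and non-empty.

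The reals $c^2_{(\eps,\pi\sigma,k)}$, for $k<\omega$, are mutually Cohen over $V_1$. So infinitely many of them lie in $\chi_b^{-1}(O)$. Choose such an index $s'$ which is generic and outside $\ran\pi$. By \ref{free}, $a^2_{s'}$ is independent from $a^2_{\ran\pi}e'$ over $b$. Hence it realizes $p$, and we put $\pi'(s)=s'$.

The argument for the range is symmetric.
\end{proof}

We come to the main point. One step of the isomorphism, together with its Cohen real, can be added \emph{after} the rest of the isomorphism.

\begin{claim}\label{key}
Let $u$ and $u'=u\cup\{i_\eps\}$ be strong, with $\alpha\in u$ and $i_\eps\notin u$. Put $m=\{\zeta:i_\zeta\in u\}$. Let $V'$ be a $\bP_{\alpha,u}$-extension of $V_1$. Suppose a Cohen condition $\tau$ for $c_{i_\eps}$ forces over $V'$ that $\pi\in\bQ_\alpha(u')$.

Then there is $\pi_0\supseteq\pi\rest J(m)$ in $\bQ_\alpha(u)$ with the following property. For every $\pi_1\supseteq\pi_0$ in $\bQ_\alpha(u)$, some $\tau'\le\tau$ forces $\pi_1\cup\pi\in\bQ_\alpha(u')$.
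\end{claim}

\begin{proof}
By \ref{strong}(3), $S_\eps\subseteq u$. Hence $m_\eps\subseteq m$ and $d_\eps\in V'$. The only edge in $u'$ which is not in $u$ is $(\alpha,i_\eps,S_\eps)$. So by (B)$_\alpha$, the $\bP_{\alpha,u'}$-extensions over $V'$ are the models $V'[c]$ with $c=c_{i_\eps}$ Cohen.

By \ref{det}, the type of $Z^\ell(m)z^\ell_\eps$ belongs to $V'$. Each Cohen $c$ determines the type of $Z^\ell(m\cup\{\eps\})$. Since $\bP_{\alpha,u'}$ is complete in $\bP_\alpha$, these types satisfy \ref{free} for every such $c$.

By symmetry assume $\ell_\eps=1$, so that all indices of height $\eps$ are generic on side 2. List $\dom\pi\cap J_\eps$ as $s_1,\dots,s_k$. Let $\sigma_j$ be the base of $s_j$, and put $s'_j=\pi(s_j)$ and $b_j=a^2_{\pi\sigma_j}$. Fix a Cohen $c$ over $V'$ extending $\tau$, and let $q_j=\tp(a^2_{s'_j}/b_j)$.

The map $\chi_{b_j}$ is open. So there is a formula $\vartheta_j(x,e'_j)\in\stp(a^2_{s'_j}/b_j)$ such that:
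\begin{enumerate}
\item[$(*)_1$] every member of $\Sigma(q_j)$ containing $\vartheta_j(x,e'_j)$ has a $\chi_{b_j}$-preimage which agrees with what $\tau$ says about $c^2_{s'_j}$.
\end{enumerate}
Extend the elementary map $\pi$ to algebraic closures. Let $e_j\in\acl(a^1_{\sigma_j})$ be the preimage of $e'_j$. Put $e=(e_1,\dots,e_k)$ and $e'=(e'_1,\dots,e'_k)$; these are tuples of entries of $z^1_\eps$ and $z^2_\eps$. Then $\vartheta_j(a^1_{s_j},e_j)$ holds, and $\pi\rest J(m)\cup\{e\mapsto e'\}$ is elementary.

The type $\tp(e/a^1_{J(m)})$ is algebraic. So it is implied by its restriction to $a^1_D$ for some finite $D\subseteq J(m)$. By \ref{ext}, choose $\pi_0\supseteq\pi\rest J(m)$ in $\bQ_\alpha(u)$ such that $D\subseteq\dom\pi_0$ and $\pi_0\cup\{e\mapsto e'\}$ is elementary. By the choice of $D$:
\begin{enumerate}
\item[$(*)_2$] for every $\pi_1\supseteq\pi_0$ in $\bQ_\alpha(u)$, the map $f_0=\pi_1\cup\{e\mapsto e'\}$ is elementary.
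\end{enumerate}

Fix such a $\pi_1$. For $j=1,\dots,k$ in turn we change finitely many values of $c^2_{s'_j}$. We keep $\tau\subseteq c$, and we make
\[f_j=f_{j-1}\cup\{a^1_{s_j}\mapsto a^2_{s'_j}\}\]
elementary. By \ref{det}, the $j$-th change affects neither side 1 nor the joint type of $\ran f_{j-1}$ and $z^2_\eps$.

Suppose $f_{j-1}$ is elementary, and let $p=f_{j-1}(\tp(a^1_{s_j}/\dom f_{j-1}))$. By \ref{free} and \ref{calc}(4), $p$ does not fork over $b_j$ and has a non-empty open trace $O\subseteq\Sigma(b_j)$. Moreover, $p$ contains $q_j$ and $\vartheta_j(x,e'_j)$. By $(*)_1$, the reals in $\chi_{b_j}^{-1}(O)$ which agree with $\tau$ form a non-empty open set. A finite change puts $c^2_{s'_j}$ into this set.

The changed $c$ is still Cohen over $V'$. So by \ref{free}, the new $a^2_{s'_j}$ is independent from $\ran f_{j-1}$ over $b_j$. It therefore realizes $p$, and $f_j$ is elementary.

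In the end we have a Cohen $c\supseteq\tau$ for which $\pi_1\cup\pi\in\bQ_\alpha(u')$. Some $\tau'\le\tau$ forces this.
\end{proof}

\begin{claim}\label{induction}
{\rm (A)}$_\alpha$ and {\rm (B)}$_\alpha$ hold for all $\alpha\le\kappa$.
\end{claim}

\begin{proof}
Call $r\in\bP_{\alpha,u}$ a \emph{reduction} of $p$ if all its extensions in $\bP_{\alpha,u}$ are compatible with $p$. To prove completeness we need two things: compatibility in $\bP_\alpha$ reflects to $\bP_{\alpha,u}$, and reductions exist. Both are clear for $\alpha=0$, and they pass to limits because supports are finite. Consider $\alpha+1$.

\smallskip\noindent\emph{Compatibility.} Let $p,q\in\bP_{\alpha+1,u}$ be compatible; we may assume $\alpha\in u$. A restriction of a member of $\bQ_\alpha$ to a set closed under bases is again in $\bQ_\alpha$. So some common extension of $p\rest\Omega_\alpha$ and $q\rest\Omega_\alpha$ forces $p(\alpha)\cup q(\alpha)\in\bQ_\alpha(u)$. By (A)$_\alpha$ and (C)$_\alpha$, there is such an extension in $\bP_{\alpha,u}$.

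\smallskip\noindent\emph{Reductions.} Every condition is supported in some strong $v\supseteq u$. By \ref{strong}(2) and induction along a chain from $u$ to $v$, it suffices to treat $p\in\bP_{\alpha+1,u'}$, where $u'$ is strong and has one more vertex than $u$. Put $\pi=p(\alpha)$.

If $\alpha\notin u$, any reduction of $p\rest\Omega_\alpha$ works.

If $\alpha\in u$ and the new vertex is not one of the $i^\alpha_\eps$, let $r$ be a reduction of $p\rest\Omega_\alpha$. By (C)$_\alpha$ it forces $\pi\in\bQ_\alpha(u)$. Then $(r,\pi)$ is a reduction of $p$.

Finally, let $\alpha\in u$ and let the new vertex be $i^\alpha_\eps$. By (B)$_\alpha$ we can write $p\rest\Omega_\alpha=(p_0,\tau)$ with $p_0\in\bP_{\alpha,u}$. Choose $r\le p_0$ in $\bP_{\alpha,u}$ and $\pi_0$ such that $r$ forces $\pi_0$ to be as in \ref{key}. Then $(r,\pi_0)$ is a reduction of $p$.

\smallskip\noindent\emph{The chain condition.} Let $\mathcal A\subseteq\bP_\alpha$ be a maximal antichain. By \ref{strong}(1), there is a strong $u$ such that each member of $\bP_{\alpha,u}$ is compatible with a member of $\mathcal A\cap\bP_{\alpha,u}$. By completeness, $\mathcal A\subseteq\bP_{\alpha,u}$. So $\mathcal A$ is countable.

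\smallskip\noindent\emph{Clause} (B). By \ref{strong}(3) and the hypothesis, $\bQ_\beta(u')=\bQ_\beta(u)$ for $\beta\in u\cap\alpha$. Let $p\in\bP_{\alpha,u'}$, and let $p^-$ be obtained by deleting the coordinates in $u'\setminus u$. We check by induction on $\beta$ that $p^-\rest\Omega_\beta$ is a condition. If it is, then it is a reduction of $p\rest\Omega_\beta$, because the deleted Cohen coordinates can be put back into any of its extensions in $\bP_{\beta,u}$. So by (C)$_\beta$ it forces $p(\beta)\in\bQ_\beta$.

Conversely, adding Cohen coordinates to a condition gives a condition.
\end{proof}

Let $G\subseteq\bP_\kappa$ be generic, and let $V_2=V_1[G]$. Cofinalities are preserved. In $V_2$ we have $2^{\aleph_0}=\kappa$, and $2^\theta=\theta^+$ for $\theta\ge\kappa$.

\begin{conclusion}\label{exist}
In $V_2$, every m-stable theory has a superlimit model in every uncountable $\lambda<\kappa$.
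\end{conclusion}

\begin{proof}
Let $M^1,M^2\in K(T,X_\lambda)$. By the c.c.c., these models, their witnesses and $T$ have $\bP_\beta$-names for some $\beta<\kappa$. By absoluteness and mixing of names, we may assume that every condition forces them to be as in the first part of \ref{task}.

In $V_1$ we have $\nu^{\aleph_0}=\nu$ for every level $\nu$. Choose increasing countably closed $\gB_\nu\prec H(\theta)$, for $\nu\in\Lambda(\lambda)$, such that $|\gB_\nu|=\nu$, $\nu\cup I_\nu\subseteq\gB_\nu$, and $\gB_\nu$ contains the iteration and the names. Put $\bP^\nu=\bP_\beta\cap\gB_\nu$ and $U_\nu=\lambda\cap\gB_\nu$. By the c.c.c.\ and countable closure, $\bP^\nu$ is complete in $\bP_\beta$. Clauses (b)--(d) of \ref{task} hold by elementarity and the c.c.c.

By \ref{cover}(2), cover the sets $\Omega\cap\gB_\nu$ by a sequence $\langle W_\nu\rangle_\nu\in V$. At some stage $\alpha>\beta$ we have $\lambda_\alpha=\lambda$ and $W^\alpha_\nu=W_\nu$ for all $\nu$, and $\mathbf t_\alpha$ is the task just described. By \ref{ext}, $M^1\cong M^2$. Now apply \ref{sl}.
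\end{proof}

For the next section put $r_j=c_j(0)$, for $j\in I_\kappa$.

\begin{claim}\label{luzin}
1) Every real of $V_2$ lies in $V_u=V_1[G\cap\bP_{\kappa,u}]$ for some strong $u$. For $j\in u\cap I_\kappa$ we have $r_j\in V_u$. For every countable $v\subseteq I_\kappa\setminus u$ from $V_1$, the sequence $\langle r_j:j\in v\rangle$ is Cohen over $V_u$.

2) In $V_2$, every non-empty Polish space has a non-meagre subset of size $\le\aleph_1$, and any $\aleph_1$ dense open subsets of it have a common point.
\end{claim}

\begin{proof}
Part (1) follows from (A)$_\kappa$, (B)$_\kappa$ and \ref{strong}(4). By (1), a dense open subset of ${}^\omega\omega$ contains all but countably many $r_j$. This gives (2) for ${}^\omega\omega$. Every non-empty Polish space is a continuous open image of ${}^\omega\omega$, so the general case follows.
\end{proof}

\section{On non-existence}

In \ref{one} and \ref{two} we work in $V_2$, and $T$ is small and stable but not m-stable. Fix $a$ and finite tuples $B_k$, each an initial segment of the next, such that $a\mind_{B_k}B_{k+1}$ fails for all $k$. By \ref{calc}(3),(4) we may add finitely many elements of $\acl(B_k)$ to each $B_k$. So we may assume that $B=\bigcup_kB_k$ is algebraically closed.

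\begin{claim}\label{one}
$T$ has no superlimit model in $\aleph_1$.
\end{claim}

\begin{proof}
Suppose $M$ is superlimit. Every model of size $\aleph_1$ has an elementary extension isomorphic to $M$. We build two chains of copies of $M$.

First build $\langle M_n:n<\omega\rangle$ with the following property. For every $k$ and every $b\equiv B_k$ in $M_n$, there is $f_n(b)\in M_{n+1}$ such that
\[b\,f_n(b)\equiv B_kB_{k+1}\qquad\text{and}\qquad f_n(b)\mind_bM_n.\]
This is possible by \ref{calc}(5) and \ref{luzin}(2).

Second, build a continuous chain $\langle M'_\delta:\delta<\omega_1\rangle$, together with countable sets $N_\delta\subseteq M'_\delta$ which increase continuously and exhaust its union. Let $P_\delta\subseteq{}^\omega(N_\delta)$ be the closed set of sequences $\langle b_k\rangle_k\equiv\langle B_k\rangle_k$, where $N_\delta$ is discrete. If $P_\delta\ne\emptyset$, choose a non-meagre $Y_\delta\subseteq P_\delta$ of size $\le\aleph_1$. For each $\langle b_k\rangle_k\in Y_\delta$, put into $M'_{\delta+1}$ an element $a'$ with $a'\langle b_k\rangle_k\equiv a\langle B_k\rangle_k$.

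Both unions are isomorphic to $M$, so we identify them. Choose $\delta$ such that $N_\delta$ contains a copy of $B_0$ and is closed under all the partial functions $f_n$. Then $P_\delta\neq\emptyset$. For each $n$, the members of $P_\delta$ which satisfy $b_{k+1}\mind_{b_k}M_n$ for some $k$ form a dense open set. Some member of $Y_\delta$ lies in all these sets.

The element $a'$ added for it belongs to some $M_n$. So by symmetry $a'\mind_{b_k}b_{k+1}$ for some $k$. This contradicts the choice of $a$ and the $B_k$.
\end{proof}

\begin{claim}\label{two}
Assume $\kappa$ is not the successor of a singular cardinal. Then $T$ has no universal model in any $\lambda$ with $\aleph_2\le\lambda<\kappa$.
\end{claim}

\begin{proof}
Let $M\models T$ have universe $\lambda$. We construct a model of size $\lambda$ which does not embed into $M$.

Take $\langle C_\delta:\delta\in S\rangle\in V_1$ as in \ref{f2}(1). By the c.c.c.\ it still guesses clubs in $V_2$. Let $\langle\delta_n:n<\omega\rangle$ list $C_\delta$ in increasing order.

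Let $\mathcal P=\{\lambda\}$ if $\lambda=\aleph_2$, and let $\mathcal P=([\lambda]^{\aleph_2})^V$ otherwise. Then $|\mathcal P|<\kappa$. By \ref{cover} and the c.c.c., every subset of $\lambda$ of size $\le\aleph_2$ is included in a member of $\mathcal P$. Write each $L\in\mathcal P$ as a continuous increasing union $\bigcup_{\gamma<\omega_2}L_\gamma$ with $|L_\gamma|\le\aleph_1$.

For $L\in\mathcal P$, $\delta\in S$ and $x\in M$ put
\[\rho_k(L,\delta,x)=\min\{n:\text{some }d\in L_{\delta_{n+1}}\text{ satisfies }xd\equiv aB_{k+1}\},\]
when this exists. There are fewer than $2^{\aleph_0}$ triples $(L,\delta,x)$. So we can choose an increasing sequence $\langle n_k:k<\omega\rangle$ of natural numbers which differs from all the sequences $\langle\rho_k(L,\delta,x):k<\omega\rangle$. Put $\eta_\delta=\langle\delta_{n_k}:k<\omega\rangle$.

\smallskip\noindent\emph{The model.} Fix in $V_1$ an injection $j:{}^{\omega>}\omega_2\to I_\kappa$. Fix continuous open surjections $\varphi_k:{}^\omega\omega\to\Gal(B_k)$. We define automorphisms $h_\eta$ of $\gC$ for $\eta\in{}^{\omega>}\omega_2$, along a well ordering which extends the tree order, and we put $b_\eta=h_\eta(B_{|\eta|})$.

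Let $h_{\langle\rangle}$ be the identity. If $|\eta|=k$ and $\eta'=\eta^\frown\langle\gamma\rangle$, let $h_{\eta'}=h_\eta g_{\eta'}$, where $g_{\eta'}$ is an automorphism extending $\varphi_k(r_{j(\eta')})$. Choose the extension so that $b_{\eta'}$ is independent over $b_\eta$ from the tuples defined earlier.

Since $g_{\eta'}$ fixes $B_k$, the maps $h_{\eta_\delta\rest k}$ are eventually constant at each point of $B$. Let $h_\delta$ be their limit on $B$. For $\delta\in S$ in turn, choose $a_\delta$ realizing $h_\delta(\tp(a/B))$, independent over $h_\delta(B)$ from all the $b_\eta$ and the earlier $a_{\delta'}$. Thus
\[a_\delta b_{\eta_\delta\rest k}\equiv aB_k\quad\text{for all }k.\]
Let $N\prec\gC$ have size $\lambda$ and contain all the $b_\eta$ and $a_\delta$. We claim:
\begin{enumerate}
\item[$\circledast$] for every $\eta\in{}^{\omega>}\omega_2$ and $d\in\gC$ there is a countable $e(\eta,d)\subseteq\omega_2$ such that $a_\delta\mind_{b_\eta}d$ whenever $\eta^\frown\langle\gamma\rangle\triangleleft\eta_\delta$ and $\gamma\notin e(\eta,d)$.
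\end{enumerate}

[Why? For each $\gamma$, consider the set of all $b_{\eta'}$ and $a_\delta$ lying at or above $\eta^\frown\langle\gamma\rangle$. By the construction and transitivity of non-forking, these sets are independent over $b_\eta$. So all but countably many of them are independent from $d$ over $b_\eta$.

It remains to get $\stp(a_\delta/b_\eta)\in O_{b_\eta}(d)$. Put $k=|\eta|$ and $O=h_\eta^{-1}(O_{b_\eta}(d))$, a dense open subset of $\Sigma(B_k)$. Let $u$ be as in \ref{luzin}(1) for a real coding $O$, $T$, $\tp(aB)$, the maps $\varphi_i$ and the sequence $\langle n_i\rangle_i$.

Suppose $\eta'=\eta^\frown\langle\gamma\rangle\triangleleft\eta_\delta$ and $j(\eta')\notin u$. We have
\[h_\eta^{-1}(\stp(a_\delta/b_\eta))=\varphi_k(r_{j(\eta')})\cdot t\cdot\stp(a/B_k).\]
Here $t\in\Gal(B_k)$ is the limit, as $i\to\infty$, of the restrictions to $\acl(B_k)$ of $g_{\eta_\delta\rest(k+2)}\cdots g_{\eta_\delta\rest i}$. It is computed from the reals $r_{j(\eta_\delta\rest i)}$ with $i\ge k+2$.

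Apply \ref{luzin}(1) to $v=j[{}^{\omega>}C_\delta]\setminus u$. It shows that $r_{j(\eta')}$ is Cohen over a model containing $V_u$ and $t$. The map $r\mapsto\varphi_k(r)\cdot t\cdot\stp(a/B_k)$ is continuous and open. So the displayed type belongs to $O$. Only countably many $\gamma$ were excluded.]

\smallskip\noindent\emph{No embedding.} Suppose $N$ embeds elementarily into $M$. We may assume $N\prec M\prec\gC$. Choose $L\in\mathcal P$ containing all the $b_\eta$. There is a club $C$ of $\gamma<\omega_2$ such that, for all $\eta\in{}^{\omega>}\gamma$ and $d\in L_\gamma$, we have $b_\eta\in L_\gamma$ and $e(\eta,d)\subseteq\gamma$. Choose $\delta$ with $C_\delta\subseteq C$.

The tuple $b_{\eta_\delta\rest(k+1)}$ witnesses $\rho_k(L,\delta,a_\delta)\le n_k$. Suppose the inequality is strict. Then some $d\in L_{\delta_{n_k}}$ satisfies $a_\delta d\equiv aB_{k+1}$. By \ref{calc}(7), $a_\delta\mind_{b_{\eta_\delta\rest k}}d$ fails. So by $\circledast$,
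\[\delta_{n_k}=\eta_\delta(k)\in e(\eta_\delta\rest k,d)\subseteq\delta_{n_k},\]
which is absurd. Hence $\rho_k(L,\delta,a_\delta)=n_k$ for every $k$, contrary to the choice of $\langle n_k\rangle_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The extension is $V_2$. Let $\lambda<\kappa$. Existence in (1) and (3) is \ref{exist}. Conversely, a theory with a universal model in $\lambda<2^{\aleph_0}$ is small, and by \ref{f1} a theory with a superlimit model in $\lambda$ is stable. So the other directions follow from \ref{one} and \ref{two}.

For (2), note that $\beth_\omega=\kappa^{+\omega}$ in $V_2$. So every $\lambda\ge\kappa$ satisfies $\lambda=\lambda^{\aleph_0}$ or $\lambda\ge\beth_\omega$, and \ref{f1} applies.
\end{proof}

The next argument is the usual one for the Cohen model. We include it to justify the independence asserted in \S(0A).

\begin{claim}\label{cohen}
Let $T\in V$ be m-stable but not $\aleph_0$-stable. After adding $\kappa$ Cohen reals to $V$, the theory $T$ has no universal model in any uncountable $\lambda<\kappa$.
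\end{claim}

\begin{proof}
As $T$ is small and superstable but not $\aleph_0$-stable, $\Sigma(q)$ is infinite for some type $q$ over a finite $b$. By homogeneity it has no isolated points. Fix in $V$ a continuous open map $\chi$ from ${}^\omega\omega$ onto $\Sigma(q)$.

A given $M$ of size $\lambda$ lies in the extension $V'$ by $\lambda$ of the Cohen reals. Let $N$ have size $\lambda$, contain $b$, and realize $\chi(r)$ for $\aleph_1$ of the other Cohen reals $r$. Suppose $f:N\to M$ is elementary. Then $f\rest\acl(b)$ lies in an extension $V''$ of $V'$ by countably many more of the Cohen reals.

Choose one of our reals $r$ which is Cohen over $V''$. The type $f(\chi(r))$ is realized in $M$, so $\chi(r)\in V''$. This is impossible, because the fibres of $\chi$ are nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
Order $\omega\times\omega$ coordinatewise, and let $X={}^{\omega\times\omega}2$. For an infinite cardinal $\theta$, let $N_\theta$ have universe $X\times\theta$ and relations $E_p$, for $p\in\omega\times\omega$, defined by
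\[(x,\xi)\,E_p\,(y,\zeta)\iff x(p')=y(p')\text{ for all }p'\le p.\]
This is a reduct of a model of the theory of countably many independent unary predicates. So all the $N_\theta$ have the same theory $T_*$, which is superstable, and $N_\theta$ is $\aleph_0$-saturated.

Next we show that $T_*$ is small. For arbitrary functions $\phi_p$ with values in $\mathbb Z/2\mathbb Z$, the map $x\mapsto x'$ given by
\[x'(p)=x(p)+\phi_p(x\rest\{p':p'<p\})\]
is a bijection of $X$ respecting all the $E_p$. Suppose the tuples $\langle x_i\rangle_i$ and $\langle y_i\rangle_i$ satisfy the same relations $E_p$. If $x_i$ and $x_j$ agree strictly below $p$, then so do $y_i$ and $y_j$. In that case $x_i(p)=x_j(p)$ iff $y_i(p)=y_j(p)$. So we can choose the $\phi_p$ to make $x'_i=y_i$ for all $i$.

The second coordinates can be permuted freely. Hence the type of a finite tuple is determined by its equalities and by the sets $\{p:x_iE_px_j\}$. These are downward closed subsets of $\omega\times\omega$, and there are only countably many such sets. So $T_*$ is small.

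Let $F_n$ be the intersection of the $E_p$ with $p\in n\times\omega$. In $N_\theta$, each $F_n$-class splits into $2^{\aleph_0}$ classes of $F_{n+1}$. Let $T_1$ be the theory of refining equivalence relations $F_n$ in which $F_0$ is trivial and every class splits into infinitely many. It is stable and unsuperstable, and it eliminates quantifiers.

Suppose $M$ is a universal model of $T_*$ in a regular $\lambda$ with $\aleph_1<\lambda<2^{\aleph_0}$. Extend the structure $(M,F_n)_n$ to a model $M'$ of $T_1$ of size $\lambda$. Every model of $T_1$ of size $\lambda$ embeds into $(N_\lambda,F_n)_n$. Its image lies in an elementary submodel of $N_\lambda$ of size $\lambda$, and that submodel embeds elementarily into $M$. The latter embedding preserves each $F_n$ and its negation. So $M'$ is universal for $T_1$, contradicting \ref{f2}(2).
\end{proof}

By \ref{main}(3) and absoluteness, $T_*$ is not m-stable. Small profinite structures which are not m-stable were known before; see \cite{Kr}.

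\begin{question}\label{q}
Is it provable in ZFC that a countable theory with a superlimit model in an uncountable $\lambda<2^{\aleph_0}$ is m-stable? Claims \ref{one} and \ref{two} use the Cohen reals of \ref{luzin}.
\end{question}

\end{document}
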